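\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Piv}{\mathsf{Piv}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\tmix}{\mathrm{t}_{\mathrm{mix}}}
\newcommand{\Ft}{\widetilde{F}}

\title{Cutoff for the Glauber-Exclusion process at high temperature:\\
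a short proof by a gradient estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Glauber-Exclusion process combines local spin flips with fast stirring on the
discrete torus. Tran proved that the attractive model has cutoff throughout the
high-temperature regime in dimensions $1$ and $2$, with a window $O(\log\log L)$,
where $L$ is the side length. We give a short, self-contained proof of this theorem,
which also reduces the window to $O(1)$ in dimension $1$. The main step shows that
flipping one spin of an arbitrary initial configuration changes the law at a fixed
time by at most the inverse square root of the volume, up to a constant factor in
dimension $1$ and a logarithmic factor in dimension $2$. This step uses only a
bounded martingale and the Cauchy-Schwarz inequality. It replaces the information
percolation and excursion arguments in the original upper bound.
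\end{abstract}

\tableofcontents

\section{Introduction}

De Masi, Ferrari and Lebowitz \cite{DFL} derived reaction-diffusion equations from a
particle system whose spins flip at bounded rates and are stirred at a much higher
rate. We are interested in the time this system takes to reach equilibrium on a large
torus. We begin with its definition.

\paragraph{Notations.}
Let $d\in\{1,2\}$, $\Lambda:=(\Z/L\Z)^d$, $N:=|\Lambda|=L^d$ and
$\X:=\{-1,1\}^\Lambda$. We write $|u|$ for the graph distance from $u$ to $0$, and
$u\sim v$ when $u,v$ are neighbors. Spin configurations are ordered coordinatewise,
and $\pm\one$ are the two constant ones. The configuration $x^u$ is $x$ with the spin
at $u$ flipped, and $x^{u\leftrightarrow v}$ is $x$ with the spins at $u$ and $v$
exchanged. For $g:\X\to\mathbb{R}$, put
\[
 \nabla_u g(x):=g(x^u)-g(x),\qquad
 \nabla_{uv}g(x):=g(x^{u\leftrightarrow v})-g(x).
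\]

\paragraph{The process.}
Fix an integer $m\ge1$, and let $B:=\{j\in\Z^d:|j|\le m\}$ and $b:=|B|$. Fix a
flip-rate function $c:\{-1,1\}^B\to(0,\infty)$. The side length $L$ is always large,
so that $B$ may be seen as a subset of $\Lambda$. With
$x_{u+\cdot}:=(x(u+j))_{j\in B}$, the \emph{Glauber-Exclusion process} has generator
\begin{equation}\label{eq:gen}
 \Lc g(x):=L^2\sum_{u\sim v}\nabla_{uv}g(x)
 +\sum_{u\in\Lambda}c(x_{u+\cdot})\nabla_u g(x),
\end{equation}
where each edge appears once in the first sum.

\begin{hypothesis}[Attractiveness]\label{hyp:att}
Let $\xi\le\xi'$ in $\{-1,1\}^B$. Then $c(\xi)\ge c(\xi')$ if $\xi_0=\xi'_0=1$, and
$c(\xi)\le c(\xi')$ if $\xi_0=\xi'_0=-1$.
\end{hypothesis}

\paragraph{Reaction function.}
For $\rho\in[-1,1]$, let $\nu_\rho$ be the law of independent spins of mean $\rho$.
The polynomial
\[
 R(\rho):=\E_{\nu_\rho}[-2\xi_0\,c(\xi)]
\]
is the reaction term of the hydrodynamic equation
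$\partial_t\rho=\Delta\rho+R(\rho)$.

\begin{hypothesis}[High temperature]\label{hyp:high}
$R$ has exactly one root $\rho_*$ in $[-1,1]$, and $\gamma:=-R'(\rho_*)>0$.
\end{hypothesis}

\begin{example}[De Masi, Ferrari and Lebowitz]
For $d=1$ and $c(\xi)=1-\beta\xi_0(\xi_{-1}+\xi_1)+\beta^2\xi_{-1}\xi_1$, we have
$R(\rho)=-2(1-2\beta)\rho-2\beta^2\rho^3$. Both hypotheses hold when $0\le\beta<1/2$.
\end{example}

\paragraph{Mixing times and cutoff.}
Let $P_t:=e^{t\Lc}$. Since $c>0$, the process is irreducible and has a unique
invariant law $\pi$. In general it is not reversible and $\pi$ is not explicit. For
$\epsilon\in(0,1)$, set
\[
 \tmix(\epsilon):=\inf\Big\{t\ge0:\max_{x\in\X}\dtv(P_t(x,\cdot),\pi)\le\epsilon\Big\},
 \qquad \dtv(\mu,\nu):=\max_{A\subset\X}|\mu(A)-\nu(A)|.
\]
There is \emph{cutoff} if the leading order of $\tmix(\epsilon)$ as $L\to\infty$ is
the same for all $\epsilon$.

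\paragraph{Literature.}
Tanaka and Tsunoda \cite{TT} showed that $\tmix(\epsilon)=O(\log L)$ when $R'<0$ on
all of $[-1,1]$. Tran \cite{Tran} then proved cutoff under Hypotheses \ref{hyp:att}
and \ref{hyp:high}. His is the only earlier proof that we know of, and it has two
parts.

The first part estimates correlations uniformly in time. It compares the dual process
of \cite{DFL} (see also \cite{DN}) with a branching process, keeping only the pivotal
variables, an idea that goes back to Lubetzky and Sly \cite{LS}. This gives the lower
bound. It also shows that, at the cutoff time, the two extremal copies of the process
disagree at about $\sqrt N$ sites.

The second part removes these disagreements one at a time. It colors the sites as in
information percolation, follows a set of conditionally independent spins, and proves
that this set rarely has large holes. A disagreement is then hidden among the
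independent spins by means of the Miller-Peres lemma \cite{MP}, an averaging process
in a dynamic environment, and a coupling of excursions.

Among related reversible models, cutoff is known for exclusion with reservoirs
\cite{Salez} and for conservative exclusion on tori \cite{Chen,HKS}. Pedrotti and
Salez \cite{PS1,PS2} and Pedrotti \cite{Ped} have given general criteria that bound
the cutoff window. The arguments of \cite{PS1,Ped} use the regularizing effect of the
semigroup to pass from a transport distance to a stronger one. Theorem
\ref{thm:flip} below has a similar role, but is not derived from those works.

\paragraph{Our contribution.}
We keep Tran's plan of multiplying the number of disagreements by the cost of one of
them, and we replace the whole second part by a direct bound on that cost. The bound
holds for every configuration, so there is no need to produce independent spins or to
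control their positions. The key remark is that if two configurations differ only at
$u$, and $v\sim u$, then exchanging the spins at $u$ and $v$ in a suitable
\emph{one} of the two moves the disagreement to $v$, whatever the spin at $v$ is.

For the first part, the strategy is Tran's, and we reprove what we need in a shorter
way. One Gronwall inequality for the third moment of the number of pivotal variables
replaces his differential equation for the first moment and his Galton-Watson
comparison. Only textbook facts are used without proof.

\section{Results}

From now on, $C$ denotes a positive constant that depends only on $d,m,c$ and may
change from line to line. All errors are expressed in terms of
\[
 G:=\frac{(\log L)^{d-1}}{N}
 =\begin{cases}1/L&\text{if }d=1,\\ (\log L)/L^2&\text{if }d=2.\end{cases}
\]

\begin{theorem}[Cutoff]\label{thm:main}
Let $d\in\{1,2\}$ and assume Hypotheses \ref{hyp:att} and \ref{hyp:high}. For every
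$\epsilon\in(0,1)$ there is a constant $\kappa$ such that, for all large $L$,
\[
 \left|\tmix(\epsilon)-\frac{\log|\Lambda|}{2|R'(\rho_*)|}\right|
 \le\frac{(d-1)\log\log L}{2|R'(\rho_*)|}+\kappa .
\]
Equivalently,
\begin{equation}\label{eq:main}
 \frac1{2\gamma}\log\frac1G-\kappa\;\le\;\tmix(\epsilon)\;\le\;
 \frac1\gamma\log\big(N\sqrt G\big)+\kappa .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{Tran}, where the error is $\kappa\log\log L$ in both
dimensions. The upper bound rests on the following estimate, which needs neither of
the two hypotheses.

\begin{theorem}[Cost of one spin]\label{thm:flip}
Let $d\in\{1,2\}$. There is $t_0>0$, depending only on $d,m,c$, such that
\[
 \max_{x\in\X,\,u\in\Lambda}\dtv\big(P_{t_0}(x,\cdot),P_{t_0}(x^u,\cdot)\big)
 \le C\sqrt G .
\]
\end{theorem}

\begin{remark}
The paper \cite{Tran} also treats the spectral gap, and pre-cutoff for $d\ge3$. We do
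not revisit those results, and we make no claim about cutoff for $d\ge3$.
\end{remark}

\paragraph{Structure of the proof.}
Section \ref{sec:boolean} writes a Glauber update as a random increasing boolean
function. Section \ref{sec:dual} compares the dual process with a tree. Section
\ref{sec:appl} deduces the correlation estimates and the lower bound. Section
\ref{sec:upper} proves the upper bound and Theorem \ref{thm:flip}. One random walk
estimate serves both halves of the argument, and is proved in the appendix.

\section{Attractiveness and random boolean functions}\label{sec:boolean}

A \emph{boolean function} is a $\{-1,1\}$-valued function $F$ of finitely many spins.
Its \emph{pivotal set} $\Piv(F)$ is the set of variables on which it really depends:
$j\in\Piv(F)$ if $F(\xi^j)\ne F(\xi)$ for some $\xi$. Let $\lambda:=1+2\max c$.

\begin{lemma}[Random update function]\label{lem:f}
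There is a random boolean function $f$ on $\{-1,1\}^B$ such that
$\lambda\,\Pp[f(\xi)\ne\xi_0]=c(\xi)$ for every $\xi$. Under Hypothesis
\ref{hyp:att}, $f$ is increasing and, for $\eta\sim\nu_\rho$ independent of $f$,
\begin{align}
 \lambda\,\E[f(\eta)]&=\lambda\rho+R(\rho),\label{eq:mean}\\
 \lambda\sum_{j\in B}\Pp[f(\eta^j)\ne f(\eta)]&=\lambda+R'(\rho).\label{eq:russo}
\end{align}
\end{lemma}

\begin{proof}
Let $a(\xi):=c(\xi)$ if $\xi_0=-1$, and $a(\xi):=\lambda-c(\xi)$ if $\xi_0=1$. Take
$\theta$ uniform on $[0,\lambda]$, and set $f(\xi):=1$ if $\theta\le a(\xi)$ and
$f(\xi):=-1$ otherwise. The first claim is clear. It gives
$\lambda\,\E[f(\xi)-\xi_0]=-2\xi_0c(\xi)$, hence \eqref{eq:mean}.

Hypothesis \ref{hyp:att} and the inequality $c\le\lambda/2$ make $a$ increasing, so
$f$ is increasing. The derivative of $\E[f(\eta)]$ with respect to the mean of
$\eta_j$ is half the expected increment of $f$ when $\eta_j$ goes from $-1$ to $1$.
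By monotonicity this equals $\Pp[f(\eta^j)\ne f(\eta)]$ (the Margulis-Russo formula).
Differentiating \eqref{eq:mean} therefore gives \eqref{eq:russo}.
\end{proof}

\section{Dual coupling}\label{sec:dual}

\subsection{Graphical construction}\label{sec:graphical}

Put \emph{exclusion marks} on each edge at rate $L^2$ and \emph{Glauber marks} on
each site at rate $\lambda$, according to independent Poisson processes. Each Glauber
mark carries its own independent copy of $f$. We regard a mark as a map $\X\to\X$. An
exclusion mark exchanges the spins at the ends of its edge, and a Glauber mark at $u$
replaces $x(u)$ by $f(x_{u+\cdot})$. If $T_1,\dots,T_n$ are the successive marks in
$[0,t]$, set
\[
 X^x_t:=T_n\circ\dots\circ T_1(x).
\]
By Lemma \ref{lem:f}, $X^x$ has generator \eqref{eq:gen}. We write $X^\pm$ for
$X^{\pm\one}$. Under Hypothesis \ref{hyp:att} every mark is an increasing map, so
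$X^-_t\le X^x_t\le X^+_t$.

Let $\sigma_{s,t}(u)$ be the position at time $t$ of a particle that is at $u$ at
time $s$ and crosses every exclusion mark it meets. Then $\sigma_{s,t}$ is a
permutation of $\Lambda$, and $\sigma_{s,t}=\sigma_{r,t}\circ\sigma_{s,r}$ for
$s\le r\le t$. Write $\sigma_t:=\sigma_{0,t}$. Two such particles spend little time
near each other.

\begin{lemma}[Anticoncentration]\label{lem:anti}
For all $u\ne v$,
\[
 \int_0^\infty e^{-t}\,\Pp\big[|\sigma_t(u)-\sigma_t(v)|\le m\big]\dd t\le CG .
\]
\end{lemma}

The proof is in Appendix \ref{app}. Until the end of Section \ref{sec:ubproof}, both
hypotheses are in force.

\subsection{The dual process and its idealized version}

\paragraph{The dual process.}
For a boolean function $F$ on $\X$, let $F_t:=F\circ T_1\circ\dots\circ T_n$. Given
their number $n$, the marks in $[0,t]$ are i.i.d.\ maps, so their order can be
reversed:
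\begin{equation}\label{eq:duality}
 \E[F(X^x_t)]=\E[F_t(x)].
\end{equation}
At each new mark $T$ we have $F_t=F_{t-}\circ T$, and there are three cases.
\begin{itemize}
\item An exclusion mark swaps the names of two variables. Thus the pivotal variables
move according to $\sigma$.
\item A Glauber mark at $u\notin\Piv(F_{t-})$ has no effect.
\item A Glauber mark at $u\in\Piv(F_{t-})$ substitutes $f(x_{u+\cdot})$ for the
variable $x(u)$. We call this substitution a \emph{collision} if $u+B$ contains
another element of $\Piv(F_{t-})$.
\end{itemize}

\paragraph{The idealized dual.}
This process $(\Ft_t)_{t\ge0}$ also starts from $F$, but its variables have no
position. Each variable is replaced at rate $\lambda$ by $f((y_j)_{j\in B})$, where
$f$ is an independent copy of the update function and the $y_j$ are $b$ new
variables. We identify functions that differ only by the names of their variables or
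by non-pivotal variables. In particular, replacing a non-pivotal variable changes
nothing.

\paragraph{The coupling.}
Each pivotal variable of $F_t$ receives Glauber marks at rate $\lambda$, wherever it
is. A substitution that is not a collision brings in $b$ variables distinct from all
the other pivotal ones, exactly as in the idealized dual. We can therefore let $\Ft$
copy the substitutions of the dual process, always with new variables, up to and
including the first collision, and evolve independently afterwards. Before the first
collision, $F_t$ and $\Ft_t$ agree up to the names of the variables, so
$F_t(\pm\one)=\Ft_t(\pm\one)$.

\begin{proposition}[Collisions are rare]\label{prop:collision}
Let $F(x)=x(u)$, or $F(x)=x(u)x(v)$ with $u\ne v$. The probability that a collision
ever occurs is at most $CG$.
\end{proposition}

Before proving this, we show that the pivotal set of the idealized dual dies out
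quickly.

\subsection{Analysis of the idealized dual}

We have $R(1)=-2c(\one)<0<2c(-\one)=R(-1)$. Hence $\rho_*\in(-1,1)$, and the equation
$\rho'=R(\rho)$ preserves $[-1,1]$. Let $\rho_\pm$ be its solutions with
$\rho_\pm(0)=\pm1$.

\begin{lemma}[Relaxation of the ODE]\label{lem:ode}
For all $t\ge0$, we have $C^{-1}e^{-\gamma t}\le\pm(\rho_\pm(t)-\rho_*)\le Ce^{-\gamma t}$.
\end{lemma}

\begin{proof}
Write $R(\rho)=-(\rho-\rho_*)Q(\rho)$. By Hypothesis \ref{hyp:high}, the polynomial
$Q$ is positive on $[-1,1]$ and $Q(\rho_*)=\gamma$. Moreover,
\[
 \rho_\pm(t)-\rho_*=(\pm1-\rho_*)\exp\Big(-\int_0^tQ(\rho_\pm(s))\dd s\Big).
\]
Since $\min_{[-1,1]}Q>0$, this tends to $0$ exponentially fast. Thus
$Q(\rho_\pm(s))-\gamma$ is integrable on $[0,\infty)$, and the same formula gives the
claim.
\end{proof}

Let $\Phi_t$ be the idealized dual started from a single variable, $\Phi_0(y)=y$. It
is an increasing boolean function. Part (i) below is the usual representation of a
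mean-field equation by a random tree; see \cite{MSS,Tran}.

\begin{lemma}[Mean and size of the tree]\label{lem:tree}
For all $t\ge0$:
\begin{enumerate}
\item[(i)] If $\xi\sim\nu_{\rho_0}$ is independent of $\Phi_t$, then
$\E[\Phi_t(\xi)]=\rho(t)$, where $\rho'=R(\rho)$ and $\rho(0)=\rho_0$.
\item[(ii)] $\psi(t):=\E\big[|\Piv(\Phi_t)|^3\big]\le Ce^{-\gamma t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With probability $e^{-\lambda t}$ there is no replacement in $[0,t]$. Otherwise the
first one occurs at time $t-s$, with density $\lambda e^{-\lambda(t-s)}$ in
$s\in[0,t]$, and then $\Phi_t$ is distributed as
\begin{equation}\label{eq:root}
 f\big((\Phi^{(j)}_s)_{j\in B}\big).
\end{equation}
Here the $\Phi^{(j)}_s$ are copies of $\Phi_s$ on disjoint sets of variables,
independent of each other and of $f$.

(i) By this decomposition and \eqref{eq:mean}, the function $r(t):=\E[\Phi_t(\xi)]$
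satisfies
\[
 e^{\lambda t}r(t)=\rho_0+\int_0^te^{\lambda s}\big(\lambda r(s)+R(r(s))\big)\dd s .
\]
Hence $r(0)=\rho_0$ and $r'=R(r)$.

(ii) Fix $s$. Let $K$ be the number of pivotal variables of \eqref{eq:root}, and let
$K_j:=|\Piv(\Phi^{(j)}_s)|$. An increasing function is non-constant exactly when its
values at $\one$ and $-\one$ differ. So (i) and Lemma \ref{lem:ode} give
\begin{equation}\label{eq:survival}
 \Pp[K_j>0]=\tfrac12\big(\rho_+(s)-\rho_-(s)\big)\le Ce^{-\gamma s}.
\end{equation}
Give all the variables independent values of mean $\rho_*$, and let $\eta_j$ be the
resulting value of $\Phi^{(j)}_s$. By (i), $\eta\sim\nu_{\rho_*}$. Consider the
events
\[
 A_j:=\{f(\eta^j)\ne f(\eta)\},\qquad A_j':=\{K_i>0\text{ for some }i\ne j\}.
\]
Both are determined by $f$ and $(\eta_i,K_i)_{i\ne j}$, so they are independent of
$K_j$. We claim that
\begin{equation}\label{eq:cube}
 K^3\le\sum_{j\in B}K_j^3\big(\ind_{A_j}+b^2\,\ind_{A'_j}\big).
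\end{equation}
If all the $K_j$ vanish, then $K=0$. If $K_j$ is the only positive one, then
$\Phi^{(i)}_s$ is the constant $\eta_i$ for each $i\ne j$, and $K=K_j\ind_{A_j}$. If
at least two are positive, then every $A'_j$ occurs, and
$K^3\le(\sum_jK_j)^3\le b^2\sum_jK_j^3$. This proves \eqref{eq:cube}.

Take expectations in \eqref{eq:cube}, using \eqref{eq:russo} at $\rho_*$ and
\eqref{eq:survival}. We get
$\lambda\,\E[K^3]\le(\lambda-\gamma+Ce^{-\gamma s})\psi(s)$, and therefore
\[
 e^{\lambda t}\psi(t)\le1+\int_0^t\big(\lambda-\gamma+Ce^{-\gamma s}\big)\,
 e^{\lambda s}\psi(s)\dd s .
\]
Note that $\lambda-\gamma\ge0$ by \eqref{eq:russo}. Also, $\psi$ is locally bounded,
because $|\Piv(\Phi_t)|$ is dominated by a branching process in which each individual
splits into $b$ at rate $\lambda$. Gronwall's lemma now gives
$e^{\lambda t}\psi(t)\le e^{(\lambda-\gamma)t+C/\gamma}$.
\end{proof}

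\subsection{Proof of Proposition \ref{prop:collision}: collisions are rare}

\begin{proof}
Let $k_t:=|\Piv(\Ft_t)|$. The function $\Ft_t$ is distributed as $\Phi_t$, or as a
product of two independent copies of $\Phi_t$ on disjoint variables. In both cases
$\E[k_t^3]\le8\psi(t)$.

Let $\tau_0:=0$, and let $\tau_1,\tau_2,\dots$ be the successive times at which a
pivotal variable of $\Ft$ is replaced. Condition on the past at time $\tau_n<\infty$,
and suppose that there has been no collision in $[0,\tau_n]$ and that
$k_{\tau_n}=k\ge1$. (If $k=0$, no collision can follow.) Given the exclusion marks,
the Glauber marks on the $k$ stirring trajectories issued from $\Piv(F_{\tau_n})$
form independent Poisson processes of rate $\lambda$. So the conditional probability
of a collision at time $\tau_{n+1}$ is at most
\[
 \sum_{\substack{w,w'\in\Piv(F_{\tau_n})\\ w\ne w'}}\int_0^\infty
 \lambda e^{-\lambda ks}\,\Pp\big[|\sigma_s(w)-\sigma_s(w')|\le m\big]\dd s
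 \le CGk^2,
\]
by Lemma \ref{lem:anti} and $\lambda k\ge1$. The conditional expectation of
$\int_{\tau_n}^{\tau_{n+1}}k_t^3\dd t$ equals $k^2/\lambda$. Summing over $n$ and
using Lemma \ref{lem:tree}(ii), we obtain
\[
 \Pp[\text{a collision occurs}]\le CG\int_0^\infty\E[k_t^3]\dd t\le CG.\qedhere
\]
\end{proof}

\section{Application: correlations and the lower bound}\label{sec:appl}

\begin{corollary}[First two moments]\label{cor:moments}
For all $t\ge0$ and $u\ne v$,
\[
 \big|\E[X^\pm_t(u)]-\rho_\pm(t)\big|\le CG,\qquad
 \big|\E[X^\pm_t(u)X^\pm_t(v)]-\rho_\pm(t)^2\big|\le CG .
\]
\end{corollary}

\begin{proof}
Take $F(x)=x(u)$ or $F(x)=x(u)x(v)$. By \eqref{eq:duality} and Proposition
\ref{prop:collision}, $\E[F(X^\pm_t)]$ is within $CG$ of $\E[\Ft_t(\pm\one)]$. By
Lemma \ref{lem:tree}(i), the latter is $\rho_\pm(t)$ in the first case and
$\rho_\pm(t)^2$ in the second.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
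Let $S(x):=\frac1N\sum_ux(u)$. Expanding the square, and using Corollary
\ref{cor:moments} and $1/N\le G$, we find
\[
 \E\big[(S(X^+_t)-\rho_+(t))^2\big]\le CG\qquad\text{for all }t\ge0 .
\]
Letting $t\to\infty$ gives $\E_\pi[(S-\rho_*)^2]\le CG$. Consider the set
$A:=\{x:S(x)\ge(\rho_+(t)+\rho_*)/2\}$. By Chebyshev's inequality and Lemma
\ref{lem:ode},
\[
 \dtv(P_t(\one,\cdot),\pi)\ge\Pp[X^+_t\in A]-\pi(A)
 \ge1-\frac{CG}{(\rho_+(t)-\rho_*)^2}\ge1-CGe^{2\gamma t}.
\]
If $\kappa$ is large enough, this exceeds $\epsilon$ for all
$t\le\frac1{2\gamma}\log\frac1G-\kappa$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{From Theorem \ref{thm:flip} to the upper bound}\label{sec:ubproof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
By Theorem \ref{thm:flip} and the triangle inequality, if two configurations differ
at $k$ sites, then the corresponding laws at time $t_0$ are within $Ck\sqrt G$ of
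each other. For any $x,y\in\X$, the configurations $X^x_t$ and $X^y_t$ can differ
only where $X^+_t$ and $X^-_t$ do. Hence
\[
 \dtv\big(P_{t+t_0}(x,\cdot),P_{t+t_0}(y,\cdot)\big)
 \le C\sqrt G\sum_{u\in\Lambda}\E\big[X^+_t(u)-X^-_t(u)\big]
 \le CN\sqrt G\,\big(e^{-\gamma t}+G\big),
\]
by Corollary \ref{cor:moments} and Lemma \ref{lem:ode}. Averaging over $y\sim\pi$, we
may replace $P_{t+t_0}(y,\cdot)$ by $\pi$. For
$t=\frac1\gamma\log(N\sqrt G)+\kappa'$, the bound is $Ce^{-\gamma\kappa'}+CNG^{3/2}$.
Now $NG^{3/2}$ equals $L^{-1/2}$ if $d=1$ and $(\log L)^{3/2}/L$ if $d=2$. So the
bound is less than $\epsilon$ once $\kappa'$ and $L$ are large.
\end{proof}

It remains to prove Theorem \ref{thm:flip}. For this we use only the construction of
Section \ref{sec:graphical} and Lemma \ref{lem:anti}. Define
\[
 \delta(t):=\max_{x\in\X,\,u\in\Lambda}\dtv\big(P_t(x,\cdot),P_t(x^u,\cdot)\big).
\]

\begin{proposition}[Self-bounding inequality]\label{prop:self}
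For all $h\in(0,1]$,
\[
 \delta(3h)\le\frac{C\sqrt G}{h}+12\lambda bh\sup_{h\le t\le3h}\delta(t).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
Let $t_0:=1/(24\lambda b)$ and $M:=\sup_{0<t\le t_0}t\,\delta(t)$, which is finite.
If $3h\le t_0$, then $h\sup_{[h,3h]}\delta\le M$, and Proposition \ref{prop:self}
gives
\[
 3h\,\delta(3h)\le C\sqrt G+12\lambda b\,t_0M=C\sqrt G+M/2 .
\]
Taking the supremum over $h$ yields $M\le2C\sqrt G$, and $\delta(t_0)\le M/t_0$.
\end{proof}

\subsection{First step of the proof of Proposition \ref{prop:self}: three facts about gradients}

Fix $h\in(0,1]$ and $A\subset\X$, and set
\[
 g_t(x):=P_{3h-t}(x,A)\quad(0\le t\le2h),\qquad
 \bar\delta:=\sup_{h\le t\le3h}\delta(t).
\]
Then $0\le g_t\le1$ and $|\nabla_ug_t|\le\bar\delta$. For each $x$, the process
$g_t(X^x_t)$ is a martingale in the filtration of the marks. We have to bound
$|\nabla_ug_0(x)|$.

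The plan is as follows. Since the martingale is bounded, the gradient at a
\emph{typical} particle is of order $N^{-1/2}$ (Lemma \ref{lem:energy}). The gradient
at the particle started from $u$ can be carried along its trajectory (Lemma
\ref{lem:transport}) and handed to any particle that it meets (Lemma \ref{lem:pass}).
In dimensions $1$ and $2$ it meets so many particles that they are nearly typical.

\begin{lemma}[Energy]\label{lem:energy}
For every $z\in\X$,
\[
 \E\int_0^{2h}\Big(L^2\sum_{u\sim v}|\nabla_{uv}g_t(X^z_t)|^2
 +(\min c)\sum_{u\in\Lambda}|\nabla_ug_t(X^z_t)|^2\Big)\dd t\le1 .
\]
\end{lemma}

\begin{proof}
This is the classical semigroup interpolation of the variance (see \cite{BGL}). Since
$\partial_tg_t=-\Lc g_t$, the derivative of $\E[g_t(X^z_t)^2]$ is
$\E[(\Lc(g_t^2)-2g_t\Lc g_t)(X^z_t)]$. By \eqref{eq:gen},
\[
 \big(\Lc(g^2)-2g\Lc g\big)(x)=L^2\sum_{u\sim v}|\nabla_{uv}g(x)|^2
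 +\sum_uc(x_{u+\cdot})|\nabla_ug(x)|^2 .
\]
Integrate over $[0,2h]$ and use $0\le g_t\le1$.
\end{proof}

\begin{lemma}[Following a disagreement]\label{lem:transport}
Let $0\le s\le t\le2h$, $z\in\X$ and $w\in\Lambda$. Start two processes $Z,Z'$ at
time $s$ from $z$ and $z^w$, driven by the same marks. Let $\mathcal E$ be the event
that $Z_t$ and $Z'_t$ differ exactly at the site $\sigma_{s,t}(w)$. Then
\[
 |\nabla_wg_s(z)|\le
 \E\big[|\nabla_{\sigma_{s,t}(w)}\,g_t(Z_t)|\,\ind_{\mathcal E}\big]
 +4\lambda bh\,\bar\delta .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time $r>s$ at which a Glauber mark falls within distance $m$
of $\sigma_{s,r}(w)$. Then $\tau-s$ is exponential with rate $\lambda b$, so
$\Pp[\tau\le t]\le2\lambda bh$. At any time $r<\tau$, the two processes differ
exactly at $\sigma_{s,r}(w)$. In particular, $\{\tau>t\}\subset\mathcal E$. At time
$\tau$ they differ at no more than two sites, so
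$|g_\tau(Z'_\tau)-g_\tau(Z_\tau)|\le2\bar\delta$ on $\{\tau\le t\}$. The martingale
$g_r(Z'_r)-g_r(Z_r)$ starts from $\nabla_wg_s(z)$, and stopping it at $t\wedge\tau$
gives the result.
\end{proof}

\begin{lemma}[Handing a disagreement to a neighbor]\label{lem:pass}
If $y=x^u$ and $v\sim u$, then for every $g:\X\to\mathbb{R}$,
\[
 |g(y)-g(x)|\le\sum_{z\in\{x,y\}}\big(|\nabla_{uv}g(z)|+|\nabla_vg(z)|\big).
\]
\end{lemma}

\begin{proof}
Exactly one of $x,y$ has different spins at $u$ and $v$. By symmetry, suppose it is
$x$. Then $x^{u\leftrightarrow v}=y^v$, so $g(y)-g(x)=\nabla_{uv}g(x)-\nabla_vg(y)$.
\end{proof}

\subsection{Second step of the proof of Proposition \ref{prop:self}: averaging over encounters}

\begin{proof}[Proof of Proposition \ref{prop:self}]
Fix $x\in\X$ and $u\in\Lambda$, and let $y:=x^u$. Let $U_s:=\sigma_s(u)$ and
$V_s:=U_s+e_1$, where $e_1$ is the first unit vector. For all $s\in[0,h]$ and
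$t\in[h,2h]$,
\begin{align}
 |\nabla_ug_0(x)|
 &\le\sum_{z\in\{x,y\}}\E\Big[|\nabla_{U_sV_s}\,g_s(X^z_s)|
   +|\nabla_{V_s}\,g_s(X^z_s)|\Big]+4\lambda bh\,\bar\delta\notag\\
 &\le\sum_{z\in\{x,y\}}\E\Big[|\nabla_{U_sV_s}\,g_s(X^z_s)|
   +|\nabla_{\sigma_{s,t}(V_s)}\,g_t(X^z_t)|\Big]+12\lambda bh\,\bar\delta .
 \label{eq:key}
\end{align}
For the first line, apply Lemma \ref{lem:transport} on $[0,s]$, use Lemma
\ref{lem:pass} on the event $\mathcal E$, and drop the indicator. For the second,
condition on the marks up to time $s$, and apply Lemma \ref{lem:transport} on $[s,t]$
to the configuration $X^z_s$ and the site $V_s$, once for each $z$.

We now average \eqref{eq:key} over $s\in[0,h]$ and $t\in[h,2h]$, and bound the two
terms for a fixed $z\in\{x,y\}$.

\paragraph{The exchange term.}
By the Cauchy-Schwarz inequality and Lemma \ref{lem:energy},
\[
 \frac1h\,\E\int_0^h|\nabla_{U_sV_s}\,g_s(X^z_s)|\dd s
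 \le\frac1{L\sqrt h}\le\frac{\sqrt G}{h},
\]
where we used $G\ge L^{-2}$ and $h\le1$.

\paragraph{The flip term.}
For $t\in[h,2h]$ and $w\in\Lambda$, let
\[
 \ell_t(w):=\int_0^h\ind_{\{\sigma_{s,t}(V_s)=w\}}\dd s .
\]
This is the time that the particle located at $w$ at time $t$ has spent on the moving
site $V$ during $[0,h]$. For $s\le r\le h$, the map $\sigma_{r,t}$ is a bijection, so
$\sigma_{s,t}(V_s)=\sigma_{r,t}(V_r)$ holds if and only if $\sigma_{s,r}(V_s)=V_r$.
Moreover, $V_r=\sigma_{s,r}(U_s)+e_1$. Hence
\[
 \E\sum_w\ell_t(w)^2
 =2\int_0^h\!\!\int_s^h\Pp\big[\sigma_{s,r}(V_s)-\sigma_{s,r}(U_s)=e_1\big]\dd r\dd s
 \le ChG .
\]
In the last step we conditioned on the marks up to time $s$ and applied Lemma
\ref{lem:anti} to the distinct sites $V_s,U_s$, noting that $r-s\le1$ and $m\ge1$. By
the Cauchy-Schwarz inequality and Lemma \ref{lem:energy}, the average of the flip
term is
\[
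 \frac1{h^2}\,\E\int_h^{2h}\sum_w\ell_t(w)\,|\nabla_wg_t(X^z_t)|\dd t
 \le\frac1{h^2}\,\big(Ch^2G\big)^{1/2}(\min c)^{-1/2}
 \le\frac{C\sqrt G}{h}.
\]

Altogether, $|\nabla_ug_0(x)|\le C\sqrt G/h+12\lambda bh\,\bar\delta$. The maximum of
the left-hand side over $x$, $u$ and $A$ is $\delta(3h)$, which proves the
proposition.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:anti}}\label{app}

We compare the two particles with independent walks. This is the argument behind
Liggett's inequality for positive definite functions \cite[Chapter VIII]{Liggett}.

\begin{proof}
Let $\mathcal A$ be the generator of the walk on $\Lambda$ that jumps to each
neighbor at rate $2L^2$. Its law at time $t$, started from $0$, is
\[
 p_t(z)=\frac1N\sum_ke^{-\mu_kt}\cos\frac{2\pi k\cdot z}{L},\qquad
 \mu_k:=8L^2\sum_{i=1}^d\sin^2\frac{\pi k_i}{L}\ge32\|k\|_2^2,
\]
where $k$ ranges over $\Z^d\cap(-L/2,L/2]^d$. In particular, $p_t$ is even, it is
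maximal at $0$, and $p_t(0)$ decreases with $t$.

The difference $D_t:=\sigma_t(u)-\sigma_t(v)$ is a Markov chain on
$\Lambda\setminus\{0\}$. It has the same rates as $\mathcal A$, with one exception:
from a neighbor $z$ of $0$, the jump to $0$ is replaced by a jump to $-z$ at rate
$L^2$. So its generator maps $p_t$ to the function
\[
 z\mapsto\mathcal Ap_t(z)-2L^2\,\ind_{\{z\sim0\}}\big(p_t(0)-p_t(z)\big),
\]
which is at most $\mathcal Ap_t=\partial_tp_t$. Thus $s\mapsto\E[p_{r-s}(D_s)]$ is
non-increasing on $[0,r]$. Taking $r=t+L^{-2}$ gives
\[
 \E\big[p_{L^{-2}}(D_t)\big]\le p_{t+L^{-2}}(u-v)\le p_t(0).
\]
If $|z|\le m$, then by forcing the walk to follow one shortest path we get
$p_{L^{-2}}(z)\ge e^{-4d}2^{|z|}/|z|!\ge e^{-4d}/m!$. Therefore
$\Pp[|D_t|\le m]\le Cp_t(0)$, and
\[
 \int_0^\infty e^{-t}\,\Pp[|D_t|\le m]\dd t
 \le\frac CN\sum_k\frac1{1+32\|k\|_2^2}
 \le\frac{C(\log L)^{d-1}}{N}=CG.\qedhere
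\]
\end{proof}

\end{document}
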